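\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An explicit strong embedding of Hilbert space]{An explicit strong embedding of Hilbert space into the Lebesgue sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Baudier's theorem on quantitative strong embeddings of $\ell_2$ into $\ell_q$, $0<q<\infty$. The embedding is defined by a single formula, and one two-sided inequality covers every $q$ and every distance. Neither the Gaussian kernel nor the Dadarlat--Guentner criterion is used. Applications concern snowflakes of $\ell_2$, the $\ell_q$-compression of $\ell_2$, and strong embeddings of $\ell_p$ into $\ell_q$ for $0<q<p\le 1$.
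\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and plan of the article}
We first recall what is known about embedding Hilbert space into $\ell_q$, and then explain how the construction can be shortened. Definitions are collected in Section~\ref{notation}.

For $1\le q\ne2$, no embedding of $\ell_2$ into $\ell_q$ is bi-Lipschitz for large distances \cite{KR}. Nowak \cite{No} showed that a coarse embedding does exist, and Kraus \cite{Kr} observed that the same approach yields strong embeddings. Baudier \cite[Theorem 2.6]{B} made this quantitative for all $0<q<\infty$. His theorem, restated below as Corollary~\ref{original}, gives the optimal compression exponent for $q\ge1$. It also leads to a strong embedding of $\ell_p$ into $\ell_q$ for $0<q<p\le1$. For $q>2$, Albiac and Baudier \cite{AB} have a stronger result, with no logarithmic loss, obtained by embedding each coordinate separately. For $q<2$ we know of no proof other than the one in \cite{B}. The monograph \cite{BL} surveys the surrounding theory.

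The proof in \cite{B} starts from sphere-valued maps realizing Gaussian kernels, which come from the Fock space or from Schoenberg's theorem \cite{Sc}. They are carried to $\ell_q$ by the Mazur map and assembled by a quantitative form of the Dadarlat--Guentner criterion \cite{DG}. The lower bound at distance $t$ is obtained by counting the scales below $t$. Each map must therefore separate \emph{all} sufficiently distant pairs, and this is the role of the Gaussian kernel. Small distances require a separate hypothesis, and the parameters are tuned in three ranges of $q$.

Our starting point is that, once the scales are weighted, a single scale carries the whole lower bound, whether $t$ is small or large. The map being rescaled then has to separate only the pairs at distance about $1$. In particular it may be periodic, and sines and cosines suffice. For a finite set $A\subset\N$ and $x\in\ell_2$ put
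\begin{equation}\label{u}
u_A(x)=\prod_{j\in A}\sin x_j\,\prod_{j\notin A}\cos x_j ,
\end{equation}
and let $m(s)=\sgn(s)|s|^{2/q}$. Given $0<\theta\le\min\{q,2\}$ and $\beta>1$, the coordinates of the embedding are
\begin{equation}\label{formula}
\phi(x)_{k,A}=\left(\frac{2^{k\theta}}{(1+|k|)^{\beta}}\right)^{1/q}\Big(m\big(u_A(2^{-k}x)\big)-m\big(u_A(0)\big)\Big),\qquad k\in\Z .
\end{equation}
The verification uses the addition formula for the cosine, Jensen's inequality, and the convergence of $\sum_k(1+|k|)^{-\beta}$.

The building blocks are classical. Passing through a Hilbert sphere and Mazur's map \cite{Ma} is the strategy of \cite{No,Kr,B}, and we keep it. Weighted dyadic scales go back to Assouad \cite{As}; they are used in \cite{AB,NR}, and with a logarithmic loss in \cite{B2}. The vector \eqref{u} is an infinite tensor product in the sense of von Neumann \cite{vN}, and its finite version is a familiar feature map in machine learning \cite{SS}. What is proposed here is their combination. It removes the kernel theory, the counting of scales, the separate treatment of small distances, and the division of the construction into cases.

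Sections~\ref{gluing} and~\ref{hilbert}, together with the estimate for the Mazur map in the Appendix, contain the complete proof and rely on no outside result. Section~\ref{applications} is devoted to applications.

\subsection{Notation and terminology}\label{notation}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that may depend on the exponents $p,q,\theta,\beta$, but not on the points involved. We write $A\approx B$ if $A\lesssim B\lesssim A$. For real families $a,b$ indexed by a countable set, let
\[
D_q(a,b)=\sum_i|a_i-b_i|^q .
\]
The metric of $\ell_q$ is $d_q=D_q$ if $q\le1$, and $d_q=D_q^{1/q}$ if $q\ge1$. For any countably infinite set $I$ we identify $\ell_q(I)$ with $\ell_q$.

A map $f$ between metric spaces is a \emph{strong embedding} if
\[
\rho(d(x,y))\le d(f(x),f(y))\le\omega(d(x,y))
\]
for nondecreasing functions $\rho,\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(t)\to0$ as $t\to0$ and $\rho(t)\to\infty$ as $t\to\infty$. The \emph{compression} $\alpha_{\ell_q}(\ell_2)$ is the supremum of those $\alpha\le1$ for which some $f\colon\ell_2\to\ell_q$ satisfies $t^\alpha\lesssim d_q(f(x),f(y))\lesssim t$ whenever $t=\|x-y\|_2$ is large. As in \cite{B}, $h_{(a,b)}$ denotes the inverse of the function $r\mapsto r^a\log^b r$ on $[1,\infty)$. Finally, we set
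\[
L(t)=(2+|\log_2t|)^\beta .
\]

\section{Quantitative embeddings of $\ell_2$ into $\ell_q$}

\subsection{Strong embeddings from a single scale}\label{gluing}
The following lemma reduces the problem to finding one map, which we call the fundamental map.

\begin{lemma}\label{glue}
Let $q,\theta>0$ and $\beta>1$. Suppose that $\varphi\colon\ell_2\to\ell_q$ satisfies
\begin{enumerate}
\item $D_q(\varphi(x),\varphi(y))\lesssim\|x-y\|_2^\theta$ for all $x,y$;
\item $D_q(\varphi(x),\varphi(y))\gtrsim1$ whenever $\frac12<\|x-y\|_2\le1$.
\end{enumerate}
Put $w_k=2^{k\theta}(1+|k|)^{-\beta}$ and $\phi(x)=\big(w_k^{1/q}(\varphi(2^{-k}x)-\varphi(0))\big)_{k\in\Z}$. Then $\phi$ maps $\ell_2$ into $\ell_q$, and
\begin{equation}\label{main}
\frac{t^\theta}{L(t)}\lesssim D_q(\phi(x),\phi(y))\lesssim t^\theta
\qquad\text{whenever } t=\|x-y\|_2>0 .
\end{equation}
\end{lemma}

\begin{proof}
By definition,
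\begin{equation}\label{sum}
D_q(\phi(x),\phi(y))=\sum_{k\in\Z}w_k\,D_q\big(\varphi(2^{-k}x),\varphi(2^{-k}y)\big).
\end{equation}
By (1), the $k$-th term is $\lesssim t^\theta(1+|k|)^{-\beta}$. This gives the upper bound and, taking $y=0$, shows that $\phi(x)\in\ell_q$. By (2), the term with $k=\lceil\log_2t\rceil$ is $\gtrsim w_k\ge t^\theta/L(t)$.
\end{proof}

\subsection{The embedding of Hilbert space}\label{hilbert}

\subsubsection{A periodic map into the sphere}
Let $\F$ be the countable set of finite subsets of $\N$, and let $u(x)=(u_A(x))_{A\in\F}$ be given by \eqref{u}. The infinite product there converges, since all but finitely many of its factors lie in $(0,1]$.

\begin{lemma}\label{sphere}
The map $u$ sends $\ell_2$ into the unit sphere of $\ell_2(\F)$, and
\begin{enumerate}
\item $\|u(x)-u(y)\|_2\le\|x-y\|_2$ for all $x,y$;
\item $\|u(x)-u(y)\|_2\gtrsim1$ whenever $\frac12<\|x-y\|_2\le1$.
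\end{enumerate}
\end{lemma}

\begin{proof}
Iterating the inequality $1-ab\le(1-a)+(1-b)$, valid for $a,b\le1$, gives
\begin{equation}\label{cos}
1-\prod_j\cos z_j\le\sum_j(1-\cos z_j)\le\tfrac12\|z\|_2^2,\qquad z\in\ell_2 .
\end{equation}
Expanding the product of the sums $\cos x_j\cos y_j+\sin x_j\sin y_j$ over $j\le n$ gives
\[
\sum_{A\subset\{1,\dots,n\}}u_A(x)u_A(y)=\prod_{j\le n}\cos(x_j-y_j)\,\prod_{j>n}\cos x_j\cos y_j .
\]
By \eqref{cos}, the last product tends to $1$ as $n\to\infty$. The case $x=y$ shows that $\|u(x)\|_2=1$, and the general case then shows that
\[
\|u(x)-u(y)\|_2^2=2-2\prod_j\cos(x_j-y_j).
\]
Now (1) follows from \eqref{cos}. For (2), note that $0<\cos s\le1-s^2/3\le e^{-s^2/3}$ when $|s|\le1$. Hence the product is at most $e^{-\|x-y\|_2^2/3}\le e^{-1/12}$.
\end{proof}

\subsubsection{Passing to $\ell_q$}
The Mazur map $M(a)=(m(a_i))_i$, where $m(s)=\sgn(s)|s|^{2/q}$, sends the unit sphere of $\ell_2$ into $\ell_q$. We need the following classical estimate. A proof treating all $q$ at once is given in the Appendix.

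\begin{lemma}\label{mazur}
Let $0<\theta\le\min\{q,2\}$ and $r=\max\{q,2\}$. For unit vectors $a,b\in\ell_2$,
\[
\|a-b\|_2^{r}\lesssim D_q(M(a),M(b))\lesssim\|a-b\|_2^{\theta}.
\]
\end{lemma}

\begin{theorem}\label{thm}
Let $0<q<\infty$, $0<\theta\le\min\{q,2\}$ and $\beta>1$. The map $\phi$ defined by \eqref{formula} is a strong embedding of $\ell_2$ into $\ell_q$, and for all $x\ne y$,
\[
\frac{\|x-y\|_2^\theta}{\big(2+\big|\log_2\|x-y\|_2\big|\big)^\beta}\lesssim D_q(\phi(x),\phi(y))\lesssim\|x-y\|_2^\theta .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{sphere} and~\ref{mazur}, $\varphi=M\circ u$ satisfies the hypotheses of Lemma~\ref{glue}. The embedding is strong because $t^\theta/L(t)$ is continuous and positive on $(0,\infty)$ and tends to infinity with $t$.
\end{proof}

Baudier's theorem follows by choosing $\theta$. We state it in terms of $D_q$; for $q\ge1$ the form printed in \cite{B} is obtained by taking $q$-th roots.

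\begin{corollary}[{\cite[Theorem 2.6]{B}}]\label{original}
Let $0<q<\infty$ and $\beta>1$, and put
\[
(\theta,\sigma)=
\begin{cases}
(2,q)&\text{if }q\ge2,\\
(q,2)&\text{if }1\le q\le2,\\
(q^2,2q)&\text{if }0<q\le1.
\end{cases}
\]
There is a strong embedding $\phi\colon\ell_2\to\ell_q$ such that, with $t=\|x-y\|_2$,
\begin{itemize}
\item $D_q(\phi(x),\phi(y))\lesssim t^\theta$ for all $t$;
\item $D_q(\phi(x),\phi(y))\gtrsim t^\sigma$ for small $t$;
\item $D_q(\phi(x),\phi(y))\gtrsim h_{(1/\theta,\beta/\theta)}(t)$ for large $t$.
\end{itemize}
\end{corollary}

\begin{proof}
The number $h=h_{(1/\theta,\beta/\theta)}(t)$ solves $h\log^\beta h=t^\theta$. For large $t$ this forces $h^2\ge t^\theta$, so $\log h\gtrsim\log t$ and $h\lesssim t^\theta/L(t)$. If $q=2$, the identity map therefore has all three properties. If $q\ne2$, then $\sigma>\theta$, so $t^\sigma\lesssim t^\theta/L(t)$ for $t\le1$, and Theorem~\ref{thm} applies.
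\end{proof}

\begin{remark}
For $q<1$, the argument in the arXiv version of \cite{B} estimates $\sum_n d_q(\varphi_n(x),\varphi_n(y))^q$. This is the metric of an $\ell_q$-sum of copies of $(\ell_q,d_q)$, and it differs from $d_q$ by the outer exponent. The proof above works with $d_q$ throughout, and it allows $\theta=q$ in place of $q^2$. No exponent $\theta>q$ is possible, since every coordinate of $\phi$ would then be H\"older of order $\theta/q>1$, hence constant.
\end{remark}

\subsection{Applications}\label{applications}

\subsubsection{Snowflakes of Hilbert space}
Below the critical value of $\theta$, Assouad's summation removes the logarithm.

\begin{corollary}\label{snow}
If $0<\theta<\min\{q,2\}$, then the map \eqref{formula} with $\beta=0$ satisfies $D_q(\phi(x),\phi(y))\approx\|x-y\|_2^\theta$. In particular, for $1\le q\le2$ and $0<s<1$, the space $(\ell_2,\|\cdot\|_2^s)$ admits a bi-Lipschitz embedding into $\ell_q$.
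\end{corollary}

\begin{proof}
The lower bound is proved as in Lemma~\ref{glue}. Let $\kappa=\min\{q,2\}$ and $t=\|x-y\|_2$. Lemmas~\ref{sphere} and~\ref{mazur} give $D_q(\varphi(x),\varphi(y))\lesssim\min\{t,1\}^\kappa$. Up to a constant, the sum \eqref{sum} is therefore at most
\[
\sum_{2^k\le t}2^{k\theta}+t^\kappa\sum_{2^k>t}2^{k(\theta-\kappa)}\lesssim t^\theta .\qedhere
\]
\end{proof}

\subsubsection{The $\ell_q$-compression of $\ell_2$}

\begin{corollary}\label{compression}
We have $\alpha_{\ell_q}(\ell_2)=1$ for $0<q\le2$, and $\alpha_{\ell_q}(\ell_2)\ge2/q$ for $q>2$.
\end{corollary}

\begin{proof}
For $q\ge1$, take $\theta=\min\{q,2\}$ in Theorem~\ref{thm}. For $q<1$, define a map $T$ on $\ell_1$ by
\[
T(z)_{n,i}=2^{-n/q}\big(\one_{\{i<2^nz_n\}}-\one_{\{i<0\}}\big),\qquad n\ge1,\ i\in\Z .
\]
For fixed $n$, the number of indices $i$ at which $T(z)$ and $T(z')$ differ is within $1$ of $2^n|z_n-z'_n|$. Hence $\big|D_q(T(z),T(z'))-\|z-z'\|_1\big|\le1$. Since $T(0)=0$, the map $T$ takes values in $\ell_q$. It remains to compose $T$ with the embedding into $\ell_1$ given by Theorem~\ref{thm} for $\theta=1$.
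\end{proof}

For $q<1$ the bound in \cite{B} is $q^2$. For $q>2$ the value $2/q$ is exact. The matching upper bound is deduced from \cite{KR} in \cite[Corollary 2.19]{B}, and we do not reprove it.

\subsubsection{Embeddings of $\ell_p$ into $\ell_q$ for $0<q<p\le1$}

\begin{corollary}\label{pq}
Let $0<q<p\le1$ and $0<\theta<q$. There is a strong embedding $f\colon\ell_p\to\ell_q$ with $d_q(f(x),f(y))\approx d_p(x,y)^{\theta/2}$.
\end{corollary}

\begin{proof}
We use the classical embedding of $(\ell_p,d_p^{1/2})$ into Hilbert space \cite{Sc}. By a change of variable,
\[
\int_\R|e^{ia\xi}-e^{ib\xi}|^2\,|\xi|^{-1-p}\,d\xi=c_p|a-b|^p\qquad(a,b\in\R),
\]
with $0<c_p<\infty$. So $J(x)=\big((e^{ix_j\xi}-1)|\xi|^{-(1+p)/2}\big)_j$ satisfies $\|J(x)-J(y)\|^2=c_p\,d_p(x,y)$. Its target $\ell_2(L_2(\R;\mathbb C))$ is isometric to the real space $\ell_2$. Compose $J$ with the map of Corollary~\ref{snow}.
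\end{proof}

The choice $\theta=q^2$ gives the estimates of \cite[Corollary 2.9]{B}, with no logarithmic factor.

\section{Conclusion}
The table compares the bounds for $D_q(\phi(x),\phi(y))$ in \cite{B} with those of Theorem~\ref{thm}. Here $t=\|x-y\|_2$ and $L=L(t)$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{\cite[Theorem 2.6]{B}}&\multicolumn{2}{c|}{Theorem~\ref{thm}}\\
\cline{2-6}
&upper&lower, small $t$&lower, large $t$&upper&lower\\
\hline
$q>2$&$t^2$&$t^q$&$t^2/L$&$t^2$&$t^2/L$\\
$1\le q<2$&$t^q$&$t^2$&$t^q/L$&$t^q$&$t^q/L$\\
$0<q<1$&$t^{q^2}$&$t^{2q}$&$t^{q^2}/L$&$t^\theta$, any $\theta\le q$&$t^\theta/L$\\
\hline
\end{tabular}
\end{center}

\smallskip
\noindent For $1\le q<2$ and $\theta=q$, some loss at large distances is unavoidable by \cite{KR}. We do not know the best power of the logarithm.

\section{Appendix: the Mazur map}

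\begin{proof}[Proof of Lemma~\ref{mazur}]
For real numbers $s,s'$, not both zero,
\begin{equation}\label{scalar}
|m(s)-m(s')|\approx|s-s'|\,(s^2+s'^2)^{\frac1q-\frac12}.
\end{equation}
Indeed, by symmetry and homogeneity we may assume $s=1$ and $-1\le s'<1$. The quotient $(1-m(s'))/(1-s')$ is then continuous and positive, with limit $2/q$ as $s'\to1$.

Discard the indices at which $a_i=b_i=0$, and put
\[
\mu_i=\frac{a_i^2+b_i^2}{2},\qquad \delta_i=\frac{|a_i-b_i|}{2\sqrt{\mu_i}} .
\]
Then $\mu$ is a probability distribution and $0\le\delta\le1$. With expectations taken under $\mu$, we have $\E\delta^2=\frac14\|a-b\|_2^2$, while \eqref{scalar} gives $D_q(M(a),M(b))\approx\E\delta^q$. Since $\theta\le q\le r$ and $\theta\le2\le r$,
\[
(\E\delta^2)^{r/2}\le\E\delta^r\le\E\delta^q\le\E\delta^\theta\le(\E\delta^2)^{\theta/2}.
\]
The two outer inequalities are Jensen's, and the two inner ones hold because $\delta\le1$.
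\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} F. Albiac and F. Baudier, \emph{Embeddability of snowflaked metrics with applications to the nonlinear geometry of the spaces $L_p$ and $\ell_p$ for $0<p<\infty$}, J. Geom. Anal. 25 (2015), 1--24.

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{B2} F. Baudier, \emph{Embeddings of proper metric spaces into Banach spaces}, Houston J. Math. 38 (2012), 209--223.

\bibitem{B} F. Baudier, \emph{Quantitative nonlinear embeddings into Lebesgue sequence spaces}, arXiv:1210.0588. Statement numbers refer to the arXiv text.

\bibitem{BL} F. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{DG} M. Dadarlat and E. Guentner, \emph{Constructions preserving Hilbert space uniform embeddability of discrete groups}, Trans. Amer. Math. Soc. 355 (2003), 3253--3275.

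\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008), 223--237.

\bibitem{Kr} M. Kraus, \emph{Coarse and uniform embeddings between Orlicz sequence spaces}, Mediterr. J. Math. 11 (2014), 653--666.

\bibitem{Ma} S. Mazur, \emph{Une remarque sur l'hom\'eomorphie des champs fonctionnels}, Studia Math. 1 (1929), 83--85.

\bibitem{NR} A. Naor and K. Ren, \emph{A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction}, arXiv:2609.01079.

\bibitem{vN} J. von Neumann, \emph{On infinite direct products}, Compositio Math. 6 (1939), 1--77.

\bibitem{No} P. W. Nowak, \emph{On coarse embeddability into $\ell_p$-spaces and a conjecture of Dranishnikov}, Fund. Math. 189 (2006), 111--116.

\bibitem{Sc} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938), 522--536.

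\bibitem{SS} E. M. Stoudenmire and D. J. Schwab, \emph{Supervised learning with tensor networks}, Advances in Neural Information Processing Systems 29 (2016).

\end{thebibliography}

\end{document}
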